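\documentclass[a4paper]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Cl}{{\rm Cl}}

\begin{document}
\title{Infinite class field towers over cyclotomic extensions of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K\neq\bQ$ be a number field which is totally real, or Galois over $\bQ$, or of degree at least $5$. We show that $K(\zeta_p)$ has an infinite Hilbert class field tower for a positive proportion of primes $p$. The same follows for the $p$-division fields of every non-zero abelian variety over $K$ and, when $K$ is totally real, for the fields cut out modulo $p$ by a Hilbert eigenform of parallel weight at least $2$ and any level. The case $K=\bQ$ remains open.
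\end{abstract}
\tableofcontents

\section{Introduction}
Let $L$ be a number field. The Hilbert class field tower of $L$ is the sequence $L=L_0\subseteq L_1\subseteq\ldots$ in which each term is the Hilbert class field of the one before. Its union is the maximal unramified pro-solvable extension of $L$. Golod and Shafarevich \cite{GS} proved that it can be infinite, and the usual way to make it so is to ramify many primes. It is expected that one ramified prime is often enough, and in particular that $\bQ(\zeta_p)$ has an infinite tower for infinitely many primes $p$.

For composite conductors a good deal is known. The tower of $\bQ(\zeta_m)$ is infinite once $m$ has sufficiently many prime factors \cite{Fur}, and it is infinite for almost all $m$ \cite{Shp}. For prime conductor there are individual examples, such as Schoof's $\bQ(\zeta_{877})$ \cite{Sch}. Fields ramified at a single prime $p$ and having an infinite tower are constructed in \cite{Hoe} for many $p$ and in \cite{HMR-1} for all $p$, but these constructions allow wild ramification and non-abelian fields. Joshi and McLeman \cite{JM} studied the question for the fields cut out by Galois representations. Assuming a conjecture of Hardy and Littlewood on prime values of quadratic polynomials, they obtained infinitely many $p$ for $\bQ(\zeta_p)$, and likewise for the mod $p$ representations of the six cusp forms of level one with rational coefficients.

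The question can be asked over any base field $K$, and our main result answers it unconditionally for most $K$.

\begin{thm}\label{thm:main}
Let $K\neq\bQ$ be a number field which is totally real, or Galois over $\bQ$, or of degree at least $5$. There is a finite Galois extension $M/\bQ$ such that $K(\zeta_p)$ has an infinite class field tower for every prime $p$ that splits completely in $M$. In particular, the tower is infinite for a set of primes of positive lower density.
\end{thm}

The proof also applies to the fields coming from Galois representations. It needs no bad primes, so it covers abelian varieties with good reduction everywhere and forms of level one.

\begin{cor}\label{cor:reps}
Let $K$ be as in Theorem \ref{thm:main}. Each of the following fields has an infinite class field tower for a set of primes $p$ of positive lower density:
\begin{enumerate}
\item the field $K(A[p])$, where $A/K$ is a fixed non-zero abelian variety;
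\item when $K$ is totally real, the field cut out by the residual Galois representation, at any prime above $p$, of a fixed cuspidal Hilbert eigenform over $K$ of parallel weight $k\geq 2$.
\end{enumerate}
\end{cor}

\begin{rmrk}
Some cases of Theorem \ref{thm:main} are within reach of classical genus theory. For example, if $K$ is totally real of degree at least $10$ and $p\equiv 3\bmod 4$ splits completely in $K$, then the criterion of Martinet \cite{Mar} and Schoof \cite{Sch} applies to $K(\sqrt{-p})/K$. Our treatment of quadratic $K$ is a variant of Schoof's construction of infinite towers with two ramified primes. The substance of the theorem lies in the non-abelian fields of small degree.
\end{rmrk}

\begin{rmrk}
We fall short of a result for every base field. Nothing is proved here about $K=\bQ$. The other fields not covered by Theorem \ref{thm:main} are the non-Galois cubic and quartic fields with a complex place, and we can treat only some of these.
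\end{rmrk}

Here is an outline of the argument. By Abhyankar's lemma it is enough to find an infinite solvable extension of $K$ whose only finite ramified primes lie above $p$, with ramification indices dividing a fixed integer. We obtain it from the Golod--Shafarevich inequality. This use of tame towers is due to Hajir and Maire \cite{HM}, and the device of bounding inertia by imposing further relations is developed in \cite{HMR-2}. Section 2 collects these tools.

The difficulty is that all available primes of $K$ lie above the same rational prime. They cannot be chosen one after another, and the residue symbols between them are of the same nature as the spins of \cite{FIMR}, which the Chebotarev density theorem does not control. In section 3 we get round this in two ways. If $K$ is totally real, two primes above $p$ support a two-dimensional space of characters, and one of these characters must vanish at a third prime, whatever the symbols are. If $K$ has degree at least $5$, we arrange that the real places contribute only relations of depth at least $4$, which leaves enough room for arbitrary symbols. Section 4 contains the partial results for cubic and quartic fields.\vspace{\baselineskip}
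\newline
\textbf{Notation.} The letters $p$, $q$, $\ell$ and, from now on, $m$ stand for rational primes. For a number field $F$ we write:

\begin{tabular}{ l l }
$r_1$, $r_2$ & the numbers of real and of complex places of $F$;\\
$\cO_F$, $U_F$ & the ring of integers of $F$ and its unit group;\\
$F_v$ & the completion of $F$ at a place $v$;\\
$\Cl(F)$ & the class group of $F$;\\
$\Cl_\fm(F)$ & the ray class group modulo an ideal $\fm$, with no sign conditions;\\
$\Phi(G)$ & the Frattini subgroup of a pro-$\ell$ group $G$.
\end{tabular}

\noindent Subgroups of profinite groups are closed, and generation is meant topologically.

\section{Extensions with bounded ramification}
\subsection{Admissible extensions}
\begin{defn}
Let $K$ be a number field and $e$ a positive integer prime to $p$. An algebraic extension $\Omega/K$ is \emph{$(p,e)$-admissible} if
\begin{itemize}
\item its Galois closure over $K$ has pro-solvable Galois group,
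\item it is unramified at all finite primes not above $p$, and
\item in every finite subextension the ramification indices above $p$ divide $e$.
\end{itemize}
Real places are allowed to become complex. We say that $K$ is \emph{good} if there are an integer $e$ and a finite Galois extension $M/\bQ$ such that $K$ has an infinite $(p,e)$-admissible extension for every $p$ that splits completely in $M$.
\end{defn}

We will use Abhyankar's lemma in the following form. Let $E_1$ and $E_2$ be finite extensions of a local field with ramification indices $e_1$ and $e_2$, and suppose that $E_1$ is tame. Then $E_1E_2$ has ramification index ${\rm lcm}(e_1,e_2)$. In particular, the Galois closure of an admissible extension is admissible.

\begin{lem}\label{lem:absorb}
Suppose that $K$ has an infinite $(p,e)$-admissible extension. Let $L/K$ be a finite extension such that $L$ is totally complex and every prime of $L$ above $p$ has ramification index over $K$ divisible by $e$. Then $L$ has an infinite class field tower.
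\end{lem}
\begin{proof}
Let $\Omega/K$ be infinite, admissible and Galois. Then $L\Omega/L$ is an infinite pro-solvable extension. It is unramified at the finite primes not above $p$ because $\Omega/K$ is. It is unramified above $p$ by Abhyankar's lemma, and at infinity because $L$ has no real place. So it lies in the class field tower of $L$.
\end{proof}

\begin{lem}\label{lem:updown}
Let $K'/K$ be a finite extension. If $K$ is good then so is $K'$. The converse holds if $K'/K$ is Galois, solvable and unramified at all finite primes.
\end{lem}
\begin{proof}
If $\Omega/K$ is $(p,e)$-admissible then so is $K'\Omega/K'$. Under the additional hypothesis, a $(p,e)$-admissible extension of $K'$ is also $(p,e)$-admissible over $K$.
\end{proof}

\subsection{Generators and relations}
Let $\cF$ be a free pro-$\ell$ group of rank $d$ and let $I$ be the augmentation ideal of $\bF_\ell[[\cF]]$. An element $x\in\cF$ has \emph{depth at least $j$} if $x-1\in I^j$. Every element has depth at least $1$, and the elements of $\Phi(\cF)$ have depth at least $2$. Since $x^\ell-1=(x-1)^\ell$, if $x$ has depth at least $j$ then $x^\ell$ has depth at least $\ell j$.

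\begin{thm}[Golod--Shafarevich, Vinberg; see \cite{Ers}, \S\S2--3]\label{thm:GS}
Let $\rho_1,\ldots,\rho_r\in\cF$ have depths at least $j_1,\ldots,j_r\geq1$. If
\[1-dt+\sum_{i=1}^r t^{j_i}<0\]
for some $0<t<1$, then the quotient of $\cF$ by the normal subgroup generated by the $\rho_i$ is infinite.
\end{thm}

When all depths are at least $2$ and $d>2$, the choice $t=2/d$ shows that $d^2>4r$ is sufficient.

Now let $F$ be a number field and $S$ a non-empty finite set of finite primes of $F$ such that $\zeta_\ell\in F_v$ for all $v\in S$. Let $G_S$ be the Galois group of the maximal pro-$\ell$ extension of $F$ which is unramified at the finite primes outside $S$. Let $V_S\subseteq F^\times/F^{\times\ell}$ consist of the classes that have valuation divisible by $\ell$ at every finite prime and are $\ell$-th powers in $F_v$ for all $v\in S$ and all real $v$. Put
\[b=\dim_{\bF_\ell}V_S,\qquad w=\sum_{v\in S,\;v|\ell}[F_v:\bQ_\ell].\]

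\begin{thm}[Shafarevich, Koch; \cite{Koc}, Theorems 11.3 and 11.8, \cite{NSW}, \S X.7]\label{thm:SK}
Let $\delta=1$ if $\zeta_\ell\in F$ and $\delta=0$ otherwise. The minimal number of generators of $G_S$ is
\[d=\begin{cases} w+\#S-r_2+b & \text{if }\ell=2,\\ w+\#S-(r_1+r_2-1+\delta)+b & \text{if }\ell\text{ is odd.}\end{cases}\]
The classes in $H^2(G_S,\bF_\ell)$ that vanish in $H^2(F_v,\bF_\ell)$ for all $v\in S$ and all real $v$ form a space of dimension at most $b$.
\end{thm}

The groups $H^2(F_v,\bF_\ell)$ with $v\in S$ are one-dimensional. So for odd $\ell$ the group $G_S$ has a minimal presentation with at most $\#S+b$ relations. For $\ell=2$ we need to know which relations come from the real places.

\begin{lem}\label{lem:pres}
Let $\ell=2$ and let $1\to R\to\cF\to G_S\to1$ be a minimal presentation. For each real place $v$ let $c_v\in\cF$ lift a complex conjugation at $v$. Then $R$ is generated as a normal subgroup by the $r_1$ elements $c_v^2$ and at most $\#S-1+b$ further elements.
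\end{lem}
\begin{proof}
Transgression identifies $H^2(G_S,\bF_2)$ with the dual of $\overline R=R/R^2[R,\cF]$. For a real place $v$, the assignment $x\mapsto c_v$ maps the presentation $\langle x\mid x^2\rangle$ of $\Gal(\bC/\bR)$ to our presentation of $G_S$. By functoriality, a class vanishes at $v$ if and only if it annihilates $c_v^2$. The dual of $\overline R/\langle c_v^2:v\text{ real}\rangle$ is therefore the space $W$ of classes vanishing at every real place.

Inflate a class in $W$ to an element of the $2$-torsion of the Brauer group of $F$. Its invariant at a finite prime outside $S$ is zero, since there the class is inflated from the group $\hat\bZ$, which has cohomological dimension $1$. By reciprocity its invariants at the primes in $S$ sum to zero. So the image of $W$ in $\bigoplus_{v\in S}H^2(F_v,\bF_2)$ has dimension at most $\#S-1$. The kernel has dimension at most $b$ by Theorem \ref{thm:SK}. Finally, any elements that span $\overline R$ generate $R$ as a normal subgroup.
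\end{proof}

If $v\in S$ does not divide $\ell$ then an inertia group at $v$ is pro-cyclic, and we write $\tau_v\in\cF$ for a lift of a generator. Adding the relation $\tau_v^{\ell^k}$ bounds the ramification index at $v$ by $\ell^k$. Over a totally real field every prime in $S$ contributes a generator, and this has the following consequence.

\begin{lem}\label{lem:real}
Let $F$ be a totally real field of degree $N$, and let $S$ be a set of $s>4$ primes of $F$ not dividing $2$. If
\[(s-4)^2>4N+12\]
then $F$ has an infinite Galois pro-$2$ extension which is unramified at the finite primes outside $S$ and has ramification index at most $2$ at the primes in $S$.
\end{lem}
\begin{proof}
We have $d=s+b\geq s$. Take the relations from Lemma \ref{lem:pres} and add $\tau_v^2$ for each $v\in S$. All of these have depth at least $2$, and their number $r$ satisfies
\[r\leq N+(s-1+b)+s\leq 2d+N-1.\]
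Hence $d^2-4r\geq(d-4)^2-4N-12>0$, and Theorem \ref{thm:GS} applies.
\end{proof}

\section{Infinite towers}
We will show that every field in Theorem \ref{thm:main} is good. There are three constructions, according to the degree and the signature.

\subsection{Totally real fields via class field theory}
We first record how to obtain abelian extensions ramified only above $p$.

\begin{lem}\label{lem:ray}
Let $K$ be a number field of degree $n$ with class number prime to $\ell$. Let $M$ be the Galois closure over $\bQ$ of $K(\zeta_\ell,U_K^{1/\ell})$, and let $p$ split completely in $M$. Then $p\equiv1\bmod\ell$, there are $n$ primes $\f p_1,\ldots,\fp_n$ of $K$ above $p$, and every unit is an $\ell$-th power in each $K_{\fp_i}$. If $\fm$ is a product of $j$ distinct $\fp_i$ then
\[\Cl_\fm(K)\otimes\bF_\ell\cong\bF_\ell^{\,j}.\]
\end{lem}
\begin{proof}
The first assertions hold because every completion of $M$ above $p$ is $\bQ_p$. Note that $\sqrt{-1}\in M$ when $\ell=2$, so that $p\neq\ell$ in all cases. Now take $\ell$-primary parts in the exact sequence
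\[1\to(\cO_K/\fm)^\times/\,{\rm im}(U_K)\to\Cl_\fm(K)\to\Cl(K)\to1.\]
The last group has order prime to $\ell$. The group $(\cO_K/\fm)^\times$ is a product of $j$ cyclic groups of order $p-1$, and the image of $U_K$ consists of $\ell$-th powers. The result follows.
\end{proof}

\begin{prop}\label{prop:real}
Every totally real field $K$ of degree $n\geq3$ is good.
\end{prop}
\begin{proof}
Fix a prime $m\geq4n+8$ which does not divide the class number of $K$. Let $M$ and $p$ be as in Lemma \ref{lem:ray} with $\ell=m$. The space $\Cl_{\fp_1\fp_2}(K)\otimes\bF_m$ has dimension $2$, so it carries a non-zero linear form that vanishes on the class of $\fp_3$. The class field $F$ of this form has the following properties:
\begin{itemize}
\item $F/K$ is cyclic of degree $m$ and unramified outside $\fp_1$ and $\fp_2$;
\item $F$ is totally real of degree $N=mn$;
\item $\fp_3$ splits completely in $F$.
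\end{itemize}
Let $S$ be the set of the $m$ primes of $F$ above $\fp_3$. They do not divide $2$, and
\[(m-4)^2-(4mn+12)=m(m-4n-8)+4>0.\]
Lemma \ref{lem:real} gives an infinite pro-$2$ extension $\Omega/F$. Its Galois closure over $K$ is pro-solvable. The ramification indices of $\Omega/K$ divide $m$ at $\fp_1$ and $\fp_2$, divide $2$ at $\fp_3$, and equal $1$ at all other finite primes. Thus $\Omega/K$ is $(p,2m)$-admissible.
\end{proof}

\subsection{Quadratic fields}
A quadratic field has at most two primes above $p$. Instead of a third, we use a prime that ramifies in $K/\bQ$. As in \cite{Sch}, we make it split in a real subfield of $\bQ(\zeta_p)$.

\begin{prop}\label{prop:quad}
Let $K$ be a number field. Suppose that
\begin{enumerate}
\item[(i)] there is an odd prime $q$ all of whose ramification indices in $K$ are even, or
\item[(ii)] $K$ is quadratic and $q=2$ ramifies in $K$.
\end{enumerate}
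Then $K$ is good. In particular, all quadratic fields are good.
\end{prop}
\begin{proof}
Put $m=17$ and let $p$ split completely in $M=\bQ(\zeta_m,q^{1/m})$. Then $p\equiv1\bmod m$, $p\neq q$, and $q$ is an $m$-th power modulo $p$. The subfield $F$ of $\bQ(\zeta_p)$ of degree $m$ is totally real, and $q$ splits completely in it. Let $S$ be the set of the $m$ primes of $F$ above $q$.

In case (i), Lemma \ref{lem:real} applies because $13^2>4\cdot17+12$. Let $\Omega/F$ be the extension that it provides. Its ramification indices over $\bQ$ at $q$ are at most $2$, so $K\Omega/K$ is unramified above $q$ by Abhyankar's lemma.

In case (ii), take $\ell=2$. Then $w=m$, so $G_S$ has $d=2m+b$ generators, and by Lemma \ref{lem:pres} it has at most $2m-1+b=d-1$ relations. Let $D$ be the Galois group of the maximal pro-$2$ extension of $\bQ_2$. It has three generators, since $\bQ_2^\times/\bQ_2^{\times2}$ has order $8$. Let $E$ be the compositum of the ramified quadratic extension $K\otimes\bQ_2$ with the unramified $\bZ_2$-extension of $\bQ_2$, so that
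\[\Gal(E/\bQ_2)\cong\bZ/2\bZ\times\bZ_2.\]
Choose generators $x,y,z$ of $D$ with images $(0,0)$, $(1,0)$, $(0,1)$. The kernel of $D\to\Gal(E/\bQ_2)$ is generated as a normal subgroup by $x$, $y^2$ and $[y,z]$.

For each $v\in S$ we have $F_v=\bQ_2$, and hence a homomorphism $D\to G_S$. Lift the images of $x,y,z$ to $x_v,y_v,z_v\in\cF$, and add the relations $x_v$, $y_v^2$ and $[y_v,z_v]$. With $u=d-m\geq17$, the polynomial in Theorem \ref{thm:GS} is at most
\[1-dt+mt+(d-1+2m)t^2\;\leq\;1-ut+4ut^2.\]
At $t=2/u$ the right hand side is $-1+16/u<0$. So the quotient is the Galois group of an infinite extension $\Omega/F$. The completions above $2$ of its finite subextensions lie in $E$, and therefore $K\Omega/K$ is unramified above $2$.

In both cases $\Omega/\bQ$ has pro-solvable Galois closure, is unramified at the finite primes other than $p$ and $q$, and has ramification index $m$ at $p$. Hence $K\Omega/K$ is infinite and $(p,m)$-admissible.
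\end{proof}

\subsection{Fields of degree at least five and main result}
The construction in Proposition \ref{prop:real} loses a generator for each complex place of $F$. When complex places are present we work over $K$ itself and use all the primes above $p$.

\begin{prop}\label{prop:five}
Every number field $K$ of degree $n\geq5$ is good.
\end{prop}
\begin{proof}
Consider the maximal pro-$2$ extension of $K$ which is unramified at all finite primes. If it is infinite then there is nothing to prove, since it is $(p,1)$-admissible for every $p$. If it is finite then it has odd narrow class number, and by Lemma \ref{lem:updown} we may replace $K$ by it. So assume that the narrow class number of $K$ is odd.

Let $M$ and $p$ be as in Lemma \ref{lem:ray} with $\ell=2$, and put $S=\{\fp_1,\ldots,\fp_n\}$. We first compute $V_S$. As the class number is odd, an element whose valuations are all even is a unit times a square. Every unit is a square at every prime in $S$. So $V_S$ is the group of totally positive units modulo squares of units. The units take all signatures, because the narrow class number is odd, and so
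\[b=(r_1+r_2)-r_1=r_2.\]
By Theorem \ref{thm:SK} the group $G_S$ has $d=n$ generators.

By Lemma \ref{lem:ray}, the quotient $\Cl_{\fp_1\cdots\fp_n}(K)\otimes\bF_2$ of $G_S$ already has dimension $n$. It is therefore equal to $G_S/\Phi(G_S)$. The real places split in the corresponding class field, so all complex conjugations lie in $\Phi(G_S)$. In a minimal presentation their lifts $c_v$ lie in $\Phi(\cF)$, and thus each $c_v^2$ has depth at least $4$.

Add the relations $\tau_v^8$, $v\in S$, to the presentation from Lemma \ref{lem:pres}. The resulting group is the Galois group of a $(p,8)$-admissible extension of $K$. By Theorem \ref{thm:GS} it is infinite provided that
\[P(t)=1-nt+(n-1+r_2)t^2+r_1t^4+nt^8\]
is negative for some $0<t<1$. Using $(2/5)^8<0.001$ and $r_2=(n-r_1)/2$ we find
\begin{eqnarray*}
P(2/5) & < & 0.84-0.239\,n+0.16\,r_2+0.0256\,r_1\\
 & = & 0.84-0.159\,n-0.0544\,r_1.
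\end{eqnarray*}
This is negative for $n\geq6$. If $n=5$ then $r_1\geq1$, and the last expression is at most $0.84-0.795-0.0544<0$.
\end{proof}

\begin{thm}\label{thm:precise}
Let $K\neq\bQ$ be totally real, or Galois over $\bQ$, or of degree at least $5$. There are an integer $e$ and a finite Galois extension $M/\bQ$ with the following property. Suppose that $p$ splits completely in $M$, and that $L$ is a totally complex finite extension of $K$ whose ramification indices over $K$ above $p$ are all divisible by $e$. Then $L$ has an infinite class field tower.
\end{thm}
\begin{proof}
By Lemma \ref{lem:absorb} it suffices to show that $K$ is good. This is Proposition \ref{prop:five} in degree at least $5$ and Proposition \ref{prop:quad} in degree $2$. Proposition \ref{prop:real} covers the totally real cubic and quartic fields, and hence the Galois cubic fields. A Galois quartic field contains a quadratic field, so it is good by Lemma \ref{lem:updown}.
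\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Enlarge the field $M$ in Theorem \ref{thm:precise} so that it contains $K$ and $\zeta_{4e}$. If $p$ splits completely in $M$ then $p$ is odd and unramified in $K$, and $e$ divides $p-1$. The field $K(\zeta_p)$ is totally complex and has ramification index $p-1$ over $K$ at each prime above $p$, so its tower is infinite. By the Chebotarev density theorem these primes have density $1/[M:\bQ]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reps}]
Let $\omega$ be the mod $p$ cyclotomic character of $K$, and let $L$ be the field in question. It is Galois over $K$.

Suppose first that $L=K(A[p])$. For every $p$ not dividing the degree of a fixed polarisation of $A$, the Weil pairing shows that $\zeta_p\in L$. A finite extension of a field with an infinite tower has an infinite tower, so the first part follows from Theorem \ref{thm:main}.

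In the second case the residual representation has determinant $\bar\epsilon\,\omega^{k-1}$, where $\epsilon$ is a fixed character of finite order $a$, and this determinant is $-1$ on every complex conjugation \cite{Tay}. So for odd $p$ the field $L$ is totally complex, and it contains the field cut out by $\omega^c$ with $c=a(k-1)$. Enlarge $M$ so that it contains $K$ and $\zeta_{4ce}$. If $p$ splits completely in $M$ then the field cut out by $\omega^c$ has ramification index $(p-1)/c$ over $K$ at every prime above $p$. This is divisible by $e$, and Theorem \ref{thm:precise} applies.
\end{proof}

\section{Cubic and quartic fields with a complex place}
For the signatures $(r_1,r_2)=(1,1)$, $(2,1)$ and $(0,2)$, the primes above $p$ do not supply enough generators for our estimates. Many such fields can still be handled through their class groups or their ramification over $\bQ$.

\begin{prop}
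Let $K$ have degree $3$ or $4$. The conclusion of Theorem \ref{thm:main} holds if $K$ has narrow class number greater than $1$, or if $K$ has a quadratic subfield, or if some odd prime has only even ramification indices in $K$.
\end{prop}
\begin{proof}
In the first case the narrow Hilbert class field of $K$ has degree at least $6$, so $K$ is good by Proposition \ref{prop:five} and Lemma \ref{lem:updown}. In the other two cases $K$ is good by Proposition \ref{prop:quad} and Lemma \ref{lem:updown}. The deduction of Theorem \ref{thm:main} used nothing else about $K$.
\end{proof}

A totally ramified prime $q$ in a cubic field absorbs ramification of index $3$, so we have to take $\ell=3$. Then real places no longer help, and a totally real auxiliary field gives no advantage. We use instead the Hilbert class field of $\bQ(\sqrt{-p})$. In this generalised dihedral extension of $\bQ$ both $p$ and $q$ can have decomposition groups of order $2$, and together the primes above them outnumber the independent units.

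\begin{thm}
Let $K$ be a cubic field in which a prime $q\neq3$ is totally ramified. Then $K(\zeta_p)$ has an infinite class field tower for all sufficiently large primes $p\equiv7\bmod12$ such that $q$ is inert in $\bQ(\sqrt{-p})$. These primes have positive density.
\end{thm}
\begin{proof}
For $q=2$ the conditions on $p$ say that $p\equiv19\bmod24$. For $q\geq5$ they say that $p\equiv7\bmod12$ and that $-p$ is a non-residue modulo $q$. This gives the last assertion. By Heilbronn's theorem \cite{Hei} the class number $h$ of $\bQ(\sqrt{-p})$ tends to infinity with $p$. So we may assume that $h\geq14$ and that $p$ is unramified in $K$.

Let $F$ be the Hilbert class field of $\bQ(\sqrt{-p})$. It has signature $(0,h)$, and it does not contain $\zeta_3$ since it is unramified at $3$. The prime ideals $(q)$ and $(\sqrt{-p})$ are principal, so they split completely in $F$. Let $S$ be the set of the $2h$ primes above them. These have norms $q^2$ and $p$, both congruent to $1$ modulo $3$.

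By Theorem \ref{thm:SK} with $\ell=3$, the group $G_S$ has
\[d=2h-(h-1)+b=h+1+b\geq15\]
generators and at most $2h+b$ relations. After adding $\tau_v^3$ for all $v\in S$ we have $r\leq4h+b\leq4(d-1)$ relations, all of depth at least $2$. Since $d^2>16(d-1)$ for $d\geq15$, the quotient is infinite. Let $\Omega/F$ be the corresponding extension.

The ramification indices of $\Omega/\bQ$ divide $6$ at $p$, divide $3$ at $q$, and equal $1$ at all other finite primes. By Abhyankar's lemma $K\Omega/K$ is unramified above $q$, so it is an infinite $(p,6)$-admissible extension. As $6$ divides $p-1$, Lemma \ref{lem:absorb} applies to $L=K(\zeta_p)$.
\end{proof}

\end{document}
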